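\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmZ}{Theorem Z}

\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\Q{\mathbb Q}
\def\K{\mathbb K}
\def\LL{\mathbb L}
\def\E{\mathbb E}
\DeclareMathOperator{\li}{li}

\begin{document}

\title[Primes with few fixed points of $x\mapsto x^x$]
{On the Primes for which the Map $x\mapsto x^x$ Has Few Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that, for large $N$, at most
$$
N(\log N)^{-2}\exp(\log_3N\log_4N/\log 2)
$$
primes $p\le N$ admit no solution $x\in[2,p-1]$ of $x^x\equiv x\pmod p$, where $\log_k$ is the iterated logarithm. This is the size predicted by Kurlberg, Luca and Shparlinski, including the constant $1/\log 2$. We also bound the whole lower tail of the number of solutions, and we find the exact order of magnitude in a truncated form of the problem. The analytic input is the recent zero-free strip for Hecke $L$-functions of cyclotomic fields.
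\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

For a prime $p$, let
$$
F(p)=\#\{1\le x\le p-1~:~x^x\equiv x \pmod p\}
$$
be the number of fixed points of the self-power map. This map occurs in variants of the ElGamal signature scheme, and the distribution of its values is studied in~\cite{BBS,CG}. The method of Balog, Broughan and Shparlinski~\cite{BBS} gives $F(p)\le p^{1/3+o(1)}$.

Here we are concerned with lower bounds. Since $x=1$ is always fixed, the first question is the size of
$$
\cA(N)=\{p\le N~:~F(p)=1\}.
$$
Kurlberg, Luca and Shparlinski~\cite[Theorem~1]{KLS} proved that
\begin{equation}\label{eq:old}
\#\cA(N)\le \frac{\pi(N)}{(\log_3N)^{\vartheta+o(1)}}
\end{equation}
with $\vartheta=0.4231\ldots$, and Felix and Kurlberg~\cite[Corollary~1.2]{FK} raised the exponent to $\vartheta=1-1/e$. The expected size of $\cA(N)$ is much smaller. We prove an upper bound of that size, and we show that $F(p)$ is almost always at least about as large as the random model suggests.

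\subsection{Notation}

We write $\log$ for the natural logarithm and $\log_k$ for its $k$-th iterate. The number $N$ is always large, and $\li(N)=\int_2^Ndu/\log u$. Constants implied by $O$, $\ll$ and $\asymp$ are absolute unless a subscript indicates otherwise.

The letters $p,q,\ell$ denote primes, and from now on $p$ is odd. The functions $\varphi,\tau,\omega,\Omega$ have their usual meanings, $P(n)$ is the largest prime factor of $n$ (with $P(1)=1$), and $v_\ell$ is the $\ell$-adic valuation. We put $\zeta_m=e^{2\pi i/m}$ and $0^0=1$. Finally, for $\theta,L\ge0$ we define
$$
\Phi_\theta(L)=\sum_{k=0}^\infty\frac{L^k}{k!}\exp\left(-3\cdot2^{k-1}\theta\right).
$$

\subsection{Heuristics on primes with few fixed points}
\label{sec:heur}

It is conjectured in~\cite[Sections~1.3 and~3.1]{KLS} that
\begin{equation}\label{eq:conj}
\#\cA(N)\ge\frac{N}{(\log N)^2}\exp\left(\left(\frac1{\log2}+o(1)\right)\log_3N\log_4N\right),
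\end{equation}
and that the right side is close to the true size of $\#\cA(N)$.

To explain this, define the \emph{denominator} of $x\in[2,p-1]$ to be $(p-1)/\gcd(x-1,p-1)$. Random models such as those of~\cite{KLS,FH} suggest that each divisor $d>1$ of $p-1$ is the denominator of about $\varphi(d)/d$ fixed points on average. If $p-1=2q_1\cdots q_{k+1}$ with large primes $q_j$, then about $3\cdot2^k$ fixed points are expected, and the chance that there is none should be of order $\exp(-3\cdot 2^k)$. This leads to the prediction
\begin{equation}\label{eq:pred}
\#\cA(N)\asymp \frac{N}{(\log N)^{2}}\,\Phi_2(\log_2N),
\end{equation}
which has the shape of the right side of~\eqref{eq:conj}. These heuristics are not used in the proofs.

\subsection{Main results}

Our theorems rely on the following result, which is~\cite[Theorem~1.2]{OAI}. A wider strip, valid over all number fields, is given by Liu~\cite[Main theorem]{Liu}. Both works are at present preprints.

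\begin{thmZ}
Let $\eta=10^{-6}$. The $L$-function of a finite order Hecke character of a cyclotomic field containing $\zeta_{12}$ has no zeros with $\operatorname{Re}s>1-\eta$.
\end{thmZ}

Any fixed $\eta>0$ would serve equally well. In Section~\ref{sec:comments} we record what our argument gives without Theorem~Z; this also improves~\eqref{eq:old}.

Let
$$
c_0=\frac{1+\log\left(\frac32\log2\right)}{\log 2}=1.4988\ldots.
$$

\begin{theorem}\label{thm:main}
We have
$$
\#\cA(N)\ll\frac{N}{(\log N)^2}\,\Phi_1(\log_2N).
$$
In particular,
$$
\#\cA(N)\ll\frac{N}{(\log N)^2}\exp\left(\frac{\log_3N\log_4N}{\log2}-c_0\log_3N\right).
$$
\end{theorem}

Thus~\eqref{eq:conj}, if true, is an equality. Theorem~\ref{thm:main} is the case $\theta=1$ of a bound for the whole lower tail of $F(p)$.

\begin{theorem}\label{thm:tail}
Uniformly for $0\le\theta\le1$, we have
$$
\sum_{p\le N}(1-\theta)^{F(p)-1}\ll\frac{N}{(\log N)^2}\,\Phi_\theta(\log_2N).
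$$
Hence, uniformly for $K\ge1$,
$$
\#\{p\le N~:~F(p)\le K\}\ll\frac{N}{(\log N)^2}\,\Phi_{1/K}(\log_2N).
$$
\end{theorem}

For typical primes we reach the order of magnitude given by the model.

\begin{theorem}\label{thm:typical}
If $\xi(p)\to\infty$ as $p\to\infty$, then $F(p)\ge\tau(p-1)/\xi(p)$ for almost all primes $p$.
\end{theorem}

Since $\omega(p-1)$ has normal order $\log_2p$ by Erd\H os~\cite{Er35}, it follows that $F(p)\ge(\log p)^{\log2-o(1)}$ for almost all $p$.

Finally, the first bound of Theorem~\ref{thm:main} cannot be improved by using only fixed points of small denominator. Let $\cA_\delta(N)\supseteq\cA(N)$ be the set of primes $p\le N$ with no fixed point $x\in[2,p-1]$ of denominator at most $N^\delta$.

\begin{theorem}\label{thm:sharp}
For every sufficiently small fixed $\delta>0$ and all large $N$,
$$
\#\cA_\delta(N)\asymp_\delta\frac{N}{(\log N)^2}\,\Phi_1(\log_2N).
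$$
\end{theorem}

We obtain no lower bound for $\#\cA(N)$ itself.

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:tail} and~\ref{thm:typical}}

\subsection{The strategy}

For $x\in[2,p-1]$, write $(p-x)/(p-1)=n/d$ in lowest terms. This is a bijection onto the reduced fractions in $(0,1)$ with $d\mid p-1$. We have $x\equiv n/d\pmod p$ and $\gcd(x-1,p-1)=(p-1)/d$. So $d$ is the denominator of $x$, and $x^{x-1}\equiv1\pmod p$ holds exactly when $n/d$ is a $d$-th power modulo $p$. Therefore
\begin{equation}\label{eq:param}
F(p)=1+\sum_{d\mid p-1}X_d(p),
\end{equation}
where $X_d(p)$ is the number of reduced fractions $n/d\in(0,1)$ that are $d$-th powers modulo $p$. For prime $d$, this criterion and its treatment by Kummer theory come from~\cite{KLS}.

To reach the size~\eqref{eq:conj} we need composite $d$, and we need $d$ as large as a power of $N$. The field generated by the roots of all the fractions is then far too large for the Chebotarev Density Theorem. We therefore apply inclusion--exclusion first, so that each field involves only a few fractions. Truncated inclusion--exclusion over independent tuples is used in~\cite{FK} to compute the Galois density for one prime denominator. Here we run Brun's sieve over the fractions of all denominators at once, and we stop each branch as soon as the largest prime factor of one numerator divides another. Lemma~\ref{lem:degree} shows that the tuple is still essentially independent at that moment, so dependent tuples never have to be counted.

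\subsection{The Chebotarev Density Theorem}

By a \emph{Kummer field} we mean a finite Galois extension $\K/\Q$ that is abelian over a cyclotomic subfield. Let $n_\K$ be its degree, $\Delta_\K$ its discriminant and $R_\K$ the product of the ramified primes. Let $\pi(N,\K)$ be the number of $p\le N$ that split completely in $\K$. We call $B$ a \emph{level} for $N$ if
\begin{equation}\label{eq:level}
\left|\pi(N,\K)-\frac{\li(N)}{n_\K}\right|\le\frac{\li(N)}{B}
\end{equation}
for all Kummer fields with $n_\K,R_\K\le B$. Any positive number smaller than a level is a level. By~\cite[Proposition~6]{Serre}, these fields satisfy
\begin{equation}\label{eq:disc}
\log|\Delta_\K|\le n_\K\log(n_\K R_\K)\le2n_\K\log B.
\end{equation}

The next deduction is standard; compare~\cite{Hoo} and~\cite[Proposition~2.2]{OAI}. It is the only place where Theorem~Z is used.

\begin{lemma}\label{lem:cheb}
For large $N$, the number $B=N^{\eta/5}$ is a level.
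\end{lemma}

\begin{proof}
Let $\K$ be abelian over $\Q(\zeta_k)$, with $n_\K,R_\K\le B$. The field $\K'=\K(\zeta_{12k})$ is abelian over both $\Q(\zeta_{12k})$ and $\K$. Hence its zeta function $\zeta_{\K'}$ is a product of $L$-functions covered by Theorem~Z, and $\zeta_{\K'}/\zeta_\K$ is entire. So $\zeta_\K(s)\ne0$ for $\operatorname{Re}s>1-\eta$.

The local zero count and the partial fraction expansion in~\cite[Lemmas~5.4 and~5.6]{LO} now give
$$
\frac{\zeta_\K'}{\zeta_\K}(s)+\frac1{s-1}\ll\log|\Delta_\K|+n_\K\log(|s|+2)
$$
for $1-\eta/2\le\operatorname{Re}s\le2$. Let $\psi_\K$ be the Chebyshev function of $\K$. Moving the line of integration to $\operatorname{Re}s=1-\eta/2$ and using~\eqref{eq:disc}, we get
\begin{align*}
\int_0^u\psi_\K(v)\,dv&=-\frac1{2\pi i}\int_{(2)}\frac{\zeta_\K'}{\zeta_\K}(s)\frac{u^{s+1}}{s(s+1)}\,ds\\
&=\frac{u^2}2+O\left(n_\K u^{2-\eta/2}\log N\right).
\end{align*}
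As $\psi_\K$ is nondecreasing, differencing with step $u^{1-\eta/4}/2$ yields
$$
\psi_\K(u)=u+O(n_\K u^{1-\eta/4}\log N),\qquad 2\le u\le N.
$$
Higher prime powers, and prime ideals above primes that do not split completely, contribute $O(n_\K u^{1/2}\log N)$. Partial summation gives $\pi(N,\K)=\li(N)/n_\K+O(N^{1-\eta/4}\log N)$, which implies~\eqref{eq:level}.
\end{proof}

\subsection{Admissible fractions}
\label{sec:adm}

In this subsection and the next, $T$ is an integer exceeding a large absolute constant $T_0$, and $w=\exp(T^3)$. We fix an even square-free $m$ with
\begin{equation}\label{eq:tame}
\frac m{\varphi(m)}\le T\qquad\text{and}\qquad\sum_{q\mid m,\ q>w}\frac1q\le e^{-T}.
\end{equation}
We also fix weights $\theta_d\in[0,1]$, for $d\mid m$, which vanish for $d\le\exp(T^4)$ and satisfy
$$
t:=\sum_{d\mid m}\theta_d\frac{\varphi(d)}d\le T.
$$
By~\eqref{eq:tame}, we have $\sum_d\theta_d\le T^2$.

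A \emph{fraction} now means a reduced $\alpha=n_\alpha/d_\alpha\in(0,1)$ with $d_\alpha\mid m$ and $\theta_{d_\alpha}>0$. We put $g_\alpha=\theta_{d_\alpha}/d_\alpha$, so that $\sum_\alpha g_\alpha=t$. For $p\equiv1\pmod m$, we put $x_\alpha(p)=\theta_{d_\alpha}$ if $\alpha$ is a $d_\alpha$-th power modulo $p$, and $x_\alpha(p)=0$ otherwise. For a set $I$ of fractions, $g_I$ and $x_I$ denote the products over $\alpha\in I$.

Let $P_\alpha=P(n_\alpha)$. We call $\alpha$ \emph{admissible} if
$$
P_\alpha>w,\qquad P_\alpha\nmid m,\qquad P_\alpha^2\nmid n_\alpha,\qquad v_\ell(n_\alpha)\le T\ \text{ for all }\ell.
$$
Let $\cF$ be the set of admissible fractions, listed by decreasing denominator, with ties broken arbitrarily.

For nonempty $I\subseteq\cF$, let $I^-$ be $I$ without its last element. Suppose that $\cD$ is a family of subsets of $\cF$ that contains $\emptyset$ and is closed under $I\mapsto I^-$. Put $\partial\cD=\{I\notin\cD:I^-\in\cD\}$. The basic identity of the combinatorial sieve states that, for any numbers $x_\alpha$,
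\begin{equation}\label{eq:identity}
\prod_{\alpha\in\cF}(1-x_\alpha)=\sum_{I\in\cD}(-1)^{\#I}x_I+\sum_{I\in\partial\cD}(-1)^{\#I}x_I\prod_{\beta\succ I}(1-x_\beta),
\end{equation}
where $\beta\succ I$ means that $\beta$ comes after all elements of $I$. It follows on expanding the left side and grouping the sets outside $\cD$ by their shortest initial segment outside $\cD$.

We call $I\subseteq\cF$ \emph{separated} if $P_\alpha\nmid n_\beta$ for all distinct $\alpha,\beta\in I$. Let $\cG$ be the family of separated sets with at most $10T$ elements. For $I\in\partial\cG$ and $\alpha\in I$, let $d_{\alpha,I}$ be the odd part of $d_\alpha$, with one exception: if $I$ is not separated and $\alpha$ is its last element, then $d_{\alpha,I}$ is the product of the primes $q>10T^2$ dividing $d_\alpha$. We put
$$
g_I^*=\prod_{\alpha\in I}\frac{\theta_{d_\alpha}}{d_{\alpha,I}}\ge g_I.
$$

\begin{lemma}\label{lem:mass}
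We have
$$
\sum_{\alpha\notin\cF}g_\alpha\ll e^{-T/3}\qquad\text{and}\qquad\sum_{I\in\partial\cG}g_I^*\ll e^{-2T}.
$$
\end{lemma}

\begin{proof}
The number of $n<d$ with $P(n)\le w$ is $O(d^{1-1/(2\log w)})$, see~\cite[Section~III.5.1]{Ten}. This is $O(de^{-T/2})$ for $d>\exp(T^4)$. By~\eqref{eq:tame}, the other three conditions exclude $O(de^{-T}+d/w+d2^{-T})$ further values of $n$. So the first sum is $O(T^2e^{-T/2})$.

A separated $I\in\partial\cG$ has $10T+1$ elements. These sets contribute at most
$$
\frac{(2T)^{10T+1}}{(10T+1)!}\le(e/5)^{10T}\le e^{-2T}
$$
to the second sum. For the other sets we have $g_I^*\le2^{10T}4^{10T^2}g_I$, since the product of the primes up to $u$ is at most $4^u$. For a given $\alpha\in\cF$, the sum of $g_\beta$ over the fractions with $P_\alpha\mid n_\beta$ is at most $\sum_d\theta_d/P_\alpha\le T^2/w$. Hence
$$
\sum_{I\text{ not separated}}g_I\le T\cdot\frac{T^2}{w}\prod_{\alpha\in\cF}(1+g_\alpha)\le T^3\exp(T-T^3),
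$$
and the result follows.
\end{proof}

\subsection{Independence of field extensions}

For $J\subseteq\cF$, let $\alpha_J$ be the product of its elements, and let $f_J$ be the conductor of $\Q(\sqrt{\alpha_J})$. If $J$ is separated and $\alpha\in J$, then $v_{P_\alpha}(\alpha_J)=1$. Thus, for nonempty separated $J$,
\begin{equation}\label{eq:cond}
f_J\text{ has a prime factor that exceeds $w$ and does not divide $m$.}
\end{equation}

\begin{lemma}\label{lem:degree}
Let $\LL$ be an abelian number field containing $\zeta_m$.
\begin{itemize}
\item[(i)] If $I\in\cG$, then
$$
[\LL(\alpha^{1/d_\alpha}:\alpha\in I):\LL]=\frac1\nu\prod_{\alpha\in I}d_\alpha,
$$
where $\nu$ is the number of sets $J\subseteq\{\alpha\in I:2\mid d_\alpha\}$ with $\sqrt{\alpha_J}\in\LL$.
\item[(ii)] If $I\in\partial\cG$, then
$$
[\LL(\alpha^{1/d_{\alpha,I}}:\alpha\in I):\LL]=\prod_{\alpha\in I}d_{\alpha,I}.
$$
\end{itemize}
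\end{lemma}

\begin{proof}
For $q\mid m$, let $I_q$ be the set of $\alpha\in I$ with $q\mid d_\alpha$ in case~(i), and with $q\mid d_{\alpha,I}$ in case~(ii). By Kummer theory, the degree is the product over $q$ of the orders of the subgroups of $\LL^\times/(\LL^\times)^q$ generated by $I_q$. For $q=2$ this order is $2^{\#I_2}/\nu$ in case~(i), while $I_2$ is empty in case~(ii).

Let $q$ be odd. If $a\in\Q$ is not a $q$-th power in $\Q$, then a root of $X^q-a$ generates a non-normal field, so $a$ is not a $q$-th power in $\LL$. It is therefore enough to show that $I_q$ is independent in $\Q^\times/(\Q^\times)^q$. If $I_q$ is separated, the valuations at the primes $P_\alpha$ show this.

In the remaining case $q>10T^2$ and $I_q=J\cup\{\beta\}$, where $\beta$ is the last element of $I$ and $J\subseteq I^-$ is separated. A dependence would give
$$
\beta\in(\Q^\times)^q\prod_{\alpha\in J}\alpha^{e_\alpha}
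$$
with integers $e_\alpha$. The valuation at $P_\alpha$ shows that we may take $e_\alpha=v_{P_\alpha}(n_\beta)\in[0,T]$. Every element of $I_q$ has $q$-adic valuation $-1$, so $\sum e_\alpha\equiv1\pmod q$. Since $0\le\sum e_\alpha\le10T^2<q$, this sum equals $1$. Thus $\beta/\alpha$ is a $q$-th power for some $\alpha\in J$. All valuations of $\beta/\alpha$ are at most $T+1<q$ in absolute value. Hence $\beta=\alpha$, a contradiction.
\end{proof}

\subsection{Sieve weights}

We use Selberg's weights to control the prime factors of $p-1$. The last assertion below deals with the factor $\nu$ of Lemma~\ref{lem:degree}.

\begin{lemma}\label{lem:selberg}
Let $m$ be even and $z>1$. There are real numbers $\lambda_s$, supported on square-free $s\le z^2$ with $P(s)\le z$ and $\gcd(s,m)=1$, such that
$$
\lambda_1=1,\qquad\sum_s|\lambda_s|\le z^4,\qquad W(n):=\sum_{s\mid n}\lambda_s\ge0\quad(n\ge1).
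$$
Moreover, the sums $\Lambda(f)=\sum_{s:\,f\mid s}\lambda_s/\varphi(s)$ satisfy
$$
0<\Lambda(1)\le\frac{m}{\varphi(m)\log z},\qquad|\Lambda(f)|\le\frac{12\Lambda(1)}{P(f)}\quad(f>1).
$$
\end{lemma}

\begin{proof}
For $\ell\nmid m$, put $h_\ell(n)=-1$ if $\ell\mid n$ and $h_\ell(n)=1/(\ell-2)$ otherwise. Let $h_a=\prod_{\ell\mid a}h_\ell$. With $a$ running over the square-free integers up to $z$ coprime to $m$, we define
$$
G=\sum_ah_a(1)\ge\sum_a\frac1{\varphi(a)}\ge\frac{\varphi(m)}m\log z,\qquad W=\frac1{G^2}\Bigl(\sum_ah_a\Bigr)^2.
$$
Expanding $h_\ell=(1-(\ell-1)\mathbf 1_{\ell\mid n})/(\ell-2)$ gives the numbers $\lambda_s$. Since $\ell/(\ell-2)\le\ell$ and $G\ge1$, we have $\sum|\lambda_s|\le(\sum_aa)^2\le z^4$.

Now regard the conditions $\ell\mid n$ as independent events of probability $1/(\ell-1)$. Then $\E h_\ell=0$ and $\E h_\ell^2=h_\ell(1)$, so $\Lambda(1)=\E W=1/G$.

If $\Lambda(f)\ne0$, then $f$ is square-free and coprime to $m$. In this case $\E(\mathbf 1_{s\mid n}h_f)$ is $(-1)^{\omega(f)}/\varphi(s)$ if $f\mid s$, and $0$ otherwise. So $|\Lambda(f)|=|\E(Wh_f)|$. Let $\ell=P(f)$ and write $\sum_ah_a=U+h_\ell V$, where $U$ and $V$ do not involve $h_\ell$. We have $\E U^2,\E V^2\le G$ and $|h_f|\le|h_\ell|\le1$. Hence
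$$
|\Lambda(f)|\le\frac{\E|h_\ell|\cdot\E(|U|+|V|)^2}{G^2}\le\frac{8}{(\ell-1)G}\le\frac{12}{\ell G},
$$
as required.
\end{proof}

\subsection{Sieving by fractions}

From now on, $B$ is a sufficiently large level for $N$, and $D=B^{1/20}$. For square-free $m$ we put
$$
\kappa(m)=\frac m{\varphi(m)^2}\prod_{q\mid m}\exp(q^{-1/2}).
$$
This function is multiplicative, and $\kappa(q)=1/q+O(q^{-3/2})$.

\begin{lemma}\label{lem:key}
Let $m\le D$ be even and square-free, let $1<z\le D$, and let $T\ge0$ be an integer. Let $\theta_d\in[0,1]$, for $d\mid m$, vanish for $d\le\exp(T^4)$ and satisfy
\begin{equation}\label{eq:weights}
\sum_d\theta_d\frac{\varphi(d)}d=T,\qquad\sum_{d>D^{1/i^2}}\theta_d\frac{\varphi(d)}d\le\frac i4\quad(i=1,2,\ldots).
\end{equation}
Then
$$
\sum_p\prod_{d\mid m}(1-\theta_d)^{X_d(p)}\ll\li(N)\left(\frac{\kappa(m)e^{-T}}{\log z}+\frac1{D^{2}}\right),
$$
where the sum is over the primes $p\le N$ such that $m\mid p-1$ and every prime $\ell\le z$ dividing $p-1$ divides $m$.
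\end{lemma}

\begin{proof}
With the weights of Lemma~\ref{lem:selberg}, put
$$
\langle Y\rangle=\sum_{p\le N,\ m\mid p-1}W(p-1)Y(p),\qquad M=\frac{\li(N)\Lambda(1)}{\varphi(m)}.
$$
The primes in the statement have $W(p-1)=1$. By~\eqref{eq:level} for the fields $\Q(\zeta_{ms})$, our sum is at most $\langle1\rangle=M+O(D^{-16}\li(N))$. This is enough if $T\le T_0$ or if $\sum_{q\mid m}q^{-1/2}\ge T$. Otherwise
$$
\sum_{q\mid m,\ q>w}\frac1q\le\frac T{\sqrt w}\qquad\text{and}\qquad\sum_{q\mid m}\frac1q\le1+\sum_{q\le T^2}\frac1q.
$$
The second bound gives $m/\varphi(m)\ll\log T$. So~\eqref{eq:tame} holds, and we are in the setting of Section~\ref{sec:adm} with $t=T$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Bigl\langle\prod_{\alpha\in\cF}(1-x_\alpha)\Bigr\rangle\ll Me^{-T}+D^{-2}\li(N).
\end{equation}

Let $\cD$ consist of the sets $I\in\cG$ whose $i$-th element has denominator at most $D^{1/i^2}$ for every odd $i\le\#I$. We split $\partial\cD$ into
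$$
\cE_0=\partial\cD\setminus\cG\subseteq\partial\cG\qquad\text{and}\qquad\cE_1=\partial\cD\cap\cG.
$$
A set in $\cE_1$ has an odd number $i$ of elements, all with denominators above $D^{1/i^2}$. So~\eqref{eq:identity} gives
\begin{equation}\label{eq:majorant}
\prod_{\alpha\in\cF}(1-x_\alpha)\le\sum_{I\in\cD}(-1)^{\#I}x_I+\sum_{I\in\cE_0}x_I.
\end{equation}

Every $I\in\cD\cup\partial\cD$ satisfies $\prod_{\alpha\in I}d_\alpha\le D^{1+\pi^2/4}\le D^4$. The number of such sets is therefore at most $D^{12}\prod_\alpha(1+d_\alpha^{-3})\ll D^{12}$. The conditions $ms\mid p-1$ and $x_I(p)\ne0$ say that $p$ splits completely in the Kummer field $\K=\Q(\zeta_{ms},\alpha^{1/d_\alpha}:\alpha\in I)$. For $s\le z^2$ we have $n_\K,R_\K\le D^7$, so~\eqref{eq:level} applies.

Note that $\sqrt{\alpha_J}\in\Q(\zeta_{ms})$ if and only if $f_J/\gcd(f_J,m)$ divides $s$. For $I\in\cD$, with $J$ running over the subsets of $\{\alpha\in I:2\mid d_\alpha\}$, Lemma~\ref{lem:degree}(i) gives
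\begin{align*}
\langle x_I\rangle&=\frac{\li(N)g_I}{\varphi(m)}\sum_J\Lambda\left(\frac{f_J}{\gcd(f_J,m)}\right)+O(D^{-16}\li(N))\\
&=Mg_I\left(1+O(2^{10T}/w)\right)+O(D^{-16}\li(N)),
\end{align*}
where the second line uses~\eqref{eq:cond} and Lemma~\ref{lem:selberg}. For $I\in\cE_0$ we use $W\ge0$ and keep only the conditions that each $\alpha\in I$ is a $d_{\alpha,I}$-th power. Lemma~\ref{lem:degree}(ii) then gives
$$
\langle x_I\rangle\le Mg_I^*+O(D^{-16}\li(N)).
$$
We insert these estimates in~\eqref{eq:majorant}, and use $\sum_Ig_I\le e^T$ and Lemma~\ref{lem:mass}. The left side of~\eqref{eq:goal} is then at most
$$
M\sum_{I\in\cD}(-1)^{\#I}g_I+O\left(Me^{-2T}+D^{-4}\li(N)\right).
$$

Now apply~\eqref{eq:identity} to the numbers $g_\alpha$. By Lemma~\ref{lem:mass} we have $\sum_{\alpha\in\cF}g_\alpha=T+O(1)$, and
$$
\sum_{I\in\cD}(-1)^{\#I}g_I\le O(e^{-T})+\sum_{I\in\cE_1}g_I\prod_{\beta\succ I}(1-g_\beta).
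$$
If $I\in\cE_1$ has $i$ elements, then $\beta\succ I$ whenever $d_\beta\le D^{1/i^2}$. By~\eqref{eq:weights}, the last product is $O(e^{-T+i/4})$, and the sum of $g_I$ over these $I$ is at most $(i/4)^i/i!\le(e/4)^i$. Since $e^{5/4}<4$, the sum over $i$ converges, and~\eqref{eq:goal} follows.
\end{proof}

\subsection{A technical estimate}

Lemma~\ref{lem:key} ignores the divisors $d\le\exp(T^4)$. We now show that this costs nothing on average. Fix $\theta\in[0,1]$. For odd square-free $a$ and integers $S\ge0$ and $i\ge1$, put
$$
\sigma_S(a)=\theta\sum_{d\mid2a,\ d>\exp(S^4)}\frac{\varphi(d)}d,
$$
and let $T_i(a)$ be the least integer $S\ge0$ with $S>(i-1)/4+\sigma_S(a)$.

\begin{lemma}\label{lem:average}
For $i\ge1$ and $1<Z\le D$, we have
$$
\sum_{P(a)\le Z}\kappa(a)a^{1/\log Z}e^{-T_i(a)}\ll i^4e^{-i/4}\,\Phi_\theta(\log_2D),
$$
where $a$ runs over odd square-free integers.
\end{lemma}

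\begin{proof}
Put $t_k=3\cdot2^{k-1}\theta$ and $y_k=\exp((2t_k+i)^4)$. Given $a$, let $k\ge0$ be the largest integer such that $a$ has at least $k$ prime factors above $y_k$. Write $a=bc$, where $b$ is the product of the $k$ largest prime factors of $a$. Then $P(c)\le y_{k+1}$. Put $\gamma=1$ if $c=1$, and $\gamma=5/3$ otherwise. We claim that
\begin{equation}\label{eq:claim}
T_i(a)\ge\frac i4+\gamma t_k-\sum_{q\mid b}q^{-1/2}-4.
\end{equation}
Let $S=T_i(a)$. The claim is clear if $S>2t_k+i$. Otherwise $\exp(S^4)\le y_k$, so $\sigma_S(a)$ includes every divisor of $2P(c)b$ that does not divide $2P(c)$. Hence
\begin{align*}
\sigma_S(a)&\ge\theta\prod_{q\mid2P(c)b}\left(2-\frac1q\right)-3\\
&\ge\gamma t_k\prod_{q\mid b}\left(1-\frac1{2q}\right)-3\ge\gamma t_k-\sum_{q\mid b}\frac{t_k}q-3.
\end{align*}
As $q>y_k\ge t_k^2$ for $q\mid b$, this proves~\eqref{eq:claim}.

For $q\le Z$ we have
$$
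\kappa(q)q^{1/\log Z}\exp(q^{-1/2})=\frac1q+O\left(\frac1{q^{3/2}}+\frac{\log q}{q\log Z}\right),
$$
and the error terms have a bounded sum. We insert~\eqref{eq:claim} and use the Mertens formula. For a given $k$, the sum over $b$ is at most $(\log_2D+C)^k/k!$ with an absolute constant $C>0$, and the sum over $c>1$ is $O(\log y_{k+1})$. Our sum is therefore
\begin{align*}
&\ll e^{-i/4}\sum_{k\ge0}\frac{(\log_2D+C)^k}{k!}e^{-t_k}\left(1+(4t_k+i)^4e^{-2t_k/3}\right)\\
&\ll i^4e^{-i/4}\,\Phi_\theta(\log_2D+C).
\end{align*}
Finally, $\Phi_\theta'\le\Phi_\theta$, so $\Phi_\theta(L+C)\le e^C\Phi_\theta(L)$.
\end{proof}

\subsection{Concluding the proof of Theorems~\ref{thm:main} and~\ref{thm:tail}}

Let $F_D(p)$ be the sum of $X_d(p)$ over the divisors $d\le D$ of $p-1$. We show that, for every sufficiently large level $B=D^{20}$,
\begin{equation}\label{eq:general}
\Sigma:=\sum_{p\le N}(1-\theta)^{F_D(p)}\ll\frac{\li(N)}{\log D}\,\Phi_\theta(\log_2D).
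\end{equation}
We classify the primes by an initial part of the factorization of $p-1$, in the manner of Erd\H os~\cite{Er52} and Shiu~\cite{Shiu}.

Let $q_1<q_2<\cdots$ be the odd prime factors of $p-1$. For $i\ge1$, put $Y_i=D^{1/(2i^2)}$, and let $a_i$ be the largest product $q_1\cdots q_j$, with $j\ge0$, not exceeding $Y_i$. Put $m=2a_1\le D$. Then $m$ determines every $a_i$. Each odd prime dividing $p-1$ but not $a_i$ exceeds $z_i(a_i)$, where
$$
z_i(a)=\max\{P(a),Y_i/a\}\in(1,Y_i]\qquad(a\le Y_i).
$$

Fix $m$, and let $T\ge0$ be the largest integer such that
\begin{equation}\label{eq:T}
T\le(i-1)/4+\sigma_T(a_i)\qquad\text{for all }i\ge1.
\end{equation}
By maximality, there is an index $i=i(m)$ with $T+1\ge T_i(a_i)$.

We now choose the weights. Run through the divisors $d>\exp(T^4)$ of $m$ in increasing order, taking $\theta_d=\theta$ until $\sum\theta_d\varphi(d)/d$ reaches $T$. Reduce the last weight so that the sum equals $T$, and let all other weights be zero. This is possible by~\eqref{eq:T} with $i=1$. Every divisor $d>2$ of $2a_i$ satisfies $d\le a_i^2\le D^{1/i^2}$, so~\eqref{eq:T} implies~\eqref{eq:weights}. Since $\theta_d\le\theta$, Lemma~\ref{lem:key} shows that the primes with this value of $m$ contribute
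$$
\ll\li(N)\left(\frac{\kappa(m)e^{-T_i(a_i)}}{\log z_i(a_i)}+\frac1{D^2}\right),\qquad i=i(m),
$$
to $\Sigma$.

We group the values of $m$ by $i=i(m)$ and $a=a_i$. Then $m=2ac$, where all prime factors of $c$ lie in $(z_i(a),D]$. The sum of $\kappa(c)$ over such $c$ is $O(\log D/\log z_i(a))$. Hence
$$
\Sigma\ll\frac{\li(N)}{\log D}\sum_{i\ge1}\sum_{a\le Y_i}\kappa(a)\left(\frac{\log D}{\log z_i(a)}\right)^2e^{-T_i(a)}+\frac{\li(N)}D,
$$
with $a$ odd and square-free. Let $u=\lfloor\log Y_i/\log z_i(a)\rfloor\ge1$ and $Z=Y_i^{1/u}$. Then
$$
\frac{\log D}{\log z_i(a)}\le4i^2u,\qquad P(a)\le Z,\qquad a\ge Y_i/Z=Z^{u-1}.
$$
The last inequality says that $1\le e^{1-u}a^{1/\log Z}$. Applying Lemma~\ref{lem:average} for each pair $(i,u)$, we find that the double sum is
$$
\ll\Phi_\theta(\log_2D)\sum_{i\ge1}i^8e^{-i/4}\sum_{u\ge1}u^2e^{-u}\ll\Phi_\theta(\log_2D).
$$
As $\Phi_\theta\ge e^{-3/2}$, this proves~\eqref{eq:general}.

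By~\eqref{eq:param} we have $F_D(p)\le F(p)-1$. So~\eqref{eq:general} and Lemma~\ref{lem:cheb} give the first bound of Theorem~\ref{thm:tail}. The second follows because $(1-1/K)^{K-1}\ge1/e$, and the case $\theta=1$ is the first bound of Theorem~\ref{thm:main}. Finally, for large $L$,
$$
\Phi_1(L)\le e\max_{v\in\mathbb R}\exp\left(v\log L-\tfrac32\cdot2^v\right)
=e\cdot\exp\left(\frac{\log L\log_2L}{\log2}-c_0\log L\right),
$$
the maximum being attained at $2^v=2\log L/(3\log2)$. Taking $L=\log_2N$ completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:typical}}

Fix a large integer $T$. It suffices to find $\varepsilon=\varepsilon(T)>0$ such that, for large $N$, only $O(\pi(N)/T)$ primes $p\le N$ have $F(p)\le\varepsilon\tau(p-1)$.

Take $B=N^{\eta/5}$ and $z=D^{1/T^3}$, and let $m$ be the product of the primes $q\le z$ dividing $p-1$. Each of
$$
\frac{\log m}{\log z},\qquad\sum_{q\mid m}\frac1q,\qquad\Omega(p-1)-\omega(p-1)
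$$
has mean $O(1)$ over $p\le N$. This follows from the Brun--Titchmarsh inequality, with the trivial bound for the higher prime powers above $\sqrt N$. After discarding $O(\pi(N)/T)$ primes, we may assume that all three are at most $T/16$. Then $m\le D^{1/(4T)^2}$. Since $p-1$ has $O(T^3)$ prime factors above $z$, we also have
$$
\sum_{d\mid m}\frac{\varphi(d)}d\gg_T2^{\omega(m)}\gg_T\tau(p-1).
$$

Let $\sigma(m)$ be the part of this sum with $d>\exp(T^4)$. Suppose that $F(p)\le\varepsilon\tau(p-1)$, so that in particular $\tau(p-1)\ge1/\varepsilon$. If $\varepsilon$ is small enough in terms of $T$, then $\sigma(m)\ge\max\{2T,4F(p)\}$. Take $\theta_d=T/\sigma(m)\le1/2$ for $d>\exp(T^4)$. Condition~\eqref{eq:weights} holds, because its second sum is empty for $i\le4T$ and never exceeds $T$. Moreover,
$$
\prod_{d\mid m}(1-\theta_d)^{X_d(p)}\ge\exp\left(-2TF(p)/\sigma(m)\right)\ge e^{-T/2}.
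$$
By Lemma~\ref{lem:key}, the number of these primes is
$$
\ll e^{T/2}\li(N)\Bigl(\frac{e^{-T}}{\log z}\prod_{q\le z}(1+\kappa(q))+\frac1D\Bigr)\ll e^{-T/2}\pi(N)
$$
for large $N$, which is sufficient. \qed

\section{Proof of Theorem~\ref{thm:sharp}}

The upper bound is~\eqref{eq:general} with $\theta=1$ and $D=N^\delta$, where $\delta\le\eta/100$. For the lower bound we take $B=N^{\eta/5}$ and $D=B^{1/20}$.

\subsection{Choosing the small prime factors}

Put $L=\log_2N$ and $t_j=3\cdot2^{j-1}$. The ratio of the terms of $\Phi_1(L)$ with indices $j+1$ and $j$ is $Le^{-t_j}/(j+1)$. Each such ratio is at most $e^{-3/2}$ times the previous one. So, if $k$ is the index of a largest term, then
\begin{equation}\label{eq:maxterm}
\Phi_1(L)\ll\frac{L^k}{k!}e^{-t_k},\qquad t_k\le2\log L,\qquad k\ll\log_2L.
\end{equation}

Let $T=\lceil L^2\rceil$ and $y=\exp(T^4)$. Let $b$ run over the products of $k$ distinct primes from $(y,N^{1/T^2}]$. The reciprocals of the primes in this interval have sum $L+O(\log L)$, whence
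\begin{equation}\label{eq:sumb}
\sum_b\frac1b\ge\frac{(L+O(\log L))^k}{k!}\gg\frac{L^k}{k!}.
\end{equation}

Fix $b$, and let $\cB$ be the set of primes $p\le N$ with
$$
p\equiv3\pmod8,\qquad b\mid p-1,\qquad X_d(p)=0\ \text{ for all }d\mid2b.
$$
Here $X_2(p)=0$ is automatic, since $2$ is a quadratic non-residue. Put
$$
t=\sum_{d\mid2b,\ d>2}\frac{\varphi(d)}d\le t_k.
$$

\begin{lemma}\label{lem:Bs}
For square-free $s\le D$ coprime to $2b$, we have
$$
\#\{p\in\cB~:~s\mid p-1\}=\frac{\li(N)}{4\varphi(b)\varphi(s)}\left(e^{-t}+O(e^{-T/3})\right).
$$
\end{lemma}

\begin{proof}
We use Section~\ref{sec:adm} with $m=2bs$. We take $\theta_d=1$ if $d\mid2b$ and $d>2$, and $\theta_d=0$ otherwise. As $m\le N$, we have $m/\varphi(m)\ll L$ and $\omega(m)\ll\log N$, so~\eqref{eq:tame} holds.

Put $M=\li(N)/(4\varphi(m))$. Let $[Y]$ be the sum of $Y(p)$ over $p\le N$ with $p\equiv3\pmod8$ and $m\mid p-1$. By~\eqref{eq:identity}, the number in question is
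\begin{equation}\label{eq:Bs}
\sum_{I\in\cG}(-1)^{\#I}[x_I]+O\Bigl(\sum_{I\in\partial\cG}[x_I]+\sum_{\alpha\notin\cF}[x_\alpha]\Bigr).
\end{equation}
Since $(2b)^{10T+1}=N^{o(1)}$, there are $N^{o(1)}$ terms here, and all the fields below have $n_\K,R_\K\le DN^{o(1)}$. The errors from~\eqref{eq:level} thus total $N^{o(1)}\li(N)/B\ll Me^{-T}$, and we omit them.

A prime is $3$ modulo $8$ exactly when it splits completely in $\Q(\sqrt{-2})$ but not in $\Q(\zeta_8)$. We apply Lemma~\ref{lem:degree}(i) with $\LL=\Q(\zeta_m,\sqrt{-2})$ and with $\LL=\Q(\zeta_{4m})$, of degrees $2\varphi(m)$ and $4\varphi(m)$. In both cases $\nu=1$ by~\eqref{eq:cond}. Subtracting gives $[x_I]=Mg_I$ for $I\in\cG$.

For $I\in\partial\cG$, Lemma~\ref{lem:degree}(ii) with $\LL=\Q(\zeta_m)$ gives $[x_I]\ll Mg_I^*$. Every fraction $\alpha$ has $v_q(\alpha)=-1$ for $q\mid d_\alpha$, so $\alpha^{1/d_\alpha}$ has degree at least $d_\alpha/2$ over $\Q(\zeta_m)$. Hence $[x_\alpha]\ll Mg_\alpha$.

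By Lemma~\ref{lem:mass}, and by~\eqref{eq:identity} for the numbers $g_\alpha$, the expression~\eqref{eq:Bs} equals
$$
M\prod_{\alpha\in\cF}(1-g_\alpha)+O(Me^{-T/3}).
$$
As $g_\alpha\le1/y$, the product is $\exp(-t+O(e^{-T/3}))$.
\end{proof}

\subsection{Concluding the proof}

We sift the numbers $p-1$, for $p\in\cB$, by the primes $\ell\le N^\delta$ not dividing $2b$. If $\delta$ is small enough, the fundamental lemma of the sieve~\cite[Lemma~6.3]{IK} provides lower bound weights $|\lambda^-_s|\le1$, supported on $s\le D$, with
$$
\sum_s\frac{\lambda_s^-}{\varphi(s)}\ge\frac12\prod_{\ell\le N^\delta,\ \ell\nmid2b}\left(1-\frac1{\ell-1}\right)\gg\frac1{\log N}.
$$
We have $\sum_{s\le D}1/\varphi(s)\ll\log N$, and $e^{-T/3}\log N=o(e^{-t_k}/\log N)$ by~\eqref{eq:maxterm}. So Lemma~\ref{lem:Bs} shows that the number of primes that survive is
$$
\gg\frac{Ne^{-t_k}}{b(\log N)^2}.
$$

For such a prime, $b$ is the product of the odd primes up to $N^\delta$ that divide $p-1$. Different values of $b$ therefore give disjoint sets. By~\eqref{eq:maxterm} and~\eqref{eq:sumb}, we obtain $\gg N\Phi_1(L)/(\log N)^2$ primes in all. We discard the $O(N/y)$ primes for which $q^2\mid p-1$ with some $q>y$, which is a negligible number. For each remaining prime, every divisor $d\le N^\delta$ of $p-1$ divides $2b$, so $p\in\cA_\delta(N)$. \qed

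\section{Comments and Extensions}
\label{sec:comments}

Theorem~\ref{thm:tail} takes a simple form when $K$ is a power of $\log N$. Fix $0<\rho<1$. Since $\exp(-2^v)\ll_\rho\rho^v$ for all real $v$, we obtain
$$
\#\{p\le N~:~F(p)\le(\log N)^{\rho\log2}\}\ll_\rho\frac{\pi(N)}{(\log N)^{\rho\log\rho-\rho+1}}.
$$
This has the same exponent as the Hardy--Ramanujan type bound for the number of $p\le N$ with $\omega(p-1)\le\rho\log_2N$.

The bound~\eqref{eq:general} does not depend on Theorem~Z, and a smaller level is available classically. By Lagarias and Odlyzko~\cite{LO} and Stark~\cite{Sta}, in the form of~\cite[Lemma~2]{KLS}, there is an absolute $c>0$ such that
$$
\pi(N,\K)-\frac{\li(N)}{n_\K}\ll N^{\beta}+N\exp\left(-c\sqrt{(\log N)/n_\K}\right)
$$
whenever $\log N\ge10n_\K(\log|\Delta_\K|)^2$, where
$$
\beta=1-c/\max\{|\Delta_\K|^{1/n_\K},\log|\Delta_\K|\}.
$$
Let $B=(\log N)^{1/4}$. By~\eqref{eq:disc}, the condition holds for all $\K$ with $n_\K,R_\K\le B$, and the error is $O(N\exp(-cB^{3/2}))$. So $B$ is a level. Thus, without Theorem~Z,
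$$
\#\cA(N)\ll\frac{\pi(N)}{\log_2N}\,\Phi_1(\log_3N)=\frac{\pi(N)}{(\log_2N)^{1+o(1)}}.
$$

Two problems remain open. The first is the lower bound~\eqref{eq:conj}; we cannot even show that $\#\cA(N)\to\infty$. The second is to replace $\Phi_1$ by $\Phi_2=\Phi_1'$ in Theorem~\ref{thm:main}, as~\eqref{eq:pred} predicts. This would save a factor of order $\log_2N/\log_4N$. By Theorem~\ref{thm:sharp}, any unbounded saving requires fixed points whose denominators exceed a fixed power of $N$.

\end{document}
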